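\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathcal U}
\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ma}{\operatorname{M}}

\begin{document}
\title[Generic units for arbitrary finite groups]{Generic units generating a subgroup of finite index in $\U(\Z G)$ for every finite group $G$}
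\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bass and bicyclic units generate a subgroup of finite index in $\U(\Z G)$ when $\Q G$ has no exceptional component and $G$ has no non-abelian fixed point free image. Janssens, Jespers and Schnabel recently found generic units which take care of the exceptional component $\Ma_2(\Q)$ for $2$-groups. We remove all hypotheses on $G$. Two families of units, each given by a closed formula subject to a single congruence, generate a subgroup of finite index for every finite group. The first family settles all exceptional $2\times2$ components at once, with parameters bounded in terms of $|G|$. The second consists of rational conjugates of Bass units and settles the fixed point free components of higher rank, among which are the exceptional division algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

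Let $G$ be a finite group of order $n$. Problem 23 in Sehgal's book \cite{Seh} asks for generators of $\U(\Z G)$ up to finite index. Ideally these are \emph{generic}: they are produced from the elements of $G$ by a formula which does not involve the Wedderburn decomposition of $\Q G$. The classical examples are the Bass and the bicyclic units. By work of Bass \cite{Bass}, Ritter and Sehgal \cite{RS}, and Jespers and Leal \cite{JL}, these suffice unless a simple component $\Q Ge$ presents one of two obstacles.

The first obstacle is that $\Q Ge$ is \emph{exceptional}. This means that it is a non-commutative division algebra other than a totally definite quaternion algebra (type I), or that it is $\Ma_2(D)$ with $D$ equal to $\Q$, an imaginary quadratic field or a definite quaternion algebra over $\Q$ (type II). The second obstacle is that $Ge$ is non-abelian and acts without fixed points, in which case all bicyclic units project trivially.

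Eisele, Kiefer and Van Gelder \cite{EKVG} classified the components of type II. Working inside these matrix rings, they described a subgroup of $\U(\Q G)$ commensurable with $\U(\Z G)$ whenever $G$ has no non-abelian fixed point free image. There are also algorithms which compute generators one component at a time \cite{GS,JJKSS,BCNS,Kie}. The closest predecessor of this article is the work of Janssens, Jespers and Schnabel \cite[\S10]{JJS}. They introduced generic elements called $H$-units, indexed by the solutions of a quadratic Diophantine equation. They proved that Bass, bicyclic and $H$-units generate a subgroup of finite index if $G$ is a $2$-group all of whose exceptional components are $\Ma_2(\Q)$. To our knowledge, no generic construction was available for all groups, or even for all components of type II.

\medskip
\noindent\emph{Two formulas which suffice for all finite groups.}
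Let $p,q\in\Z G$ have square zero, and let $k,m$ be positive integers with $(1+pq)^m\equiv1 \bmod k$. Then
\begin{equation}\label{eq:E}
v(p,q,k,m)=1+pq+kq-q(1+pq)^{m-1}p+\frac{1-(1+pq)^m}{k}\,p
\end{equation}
is a unit of $\Z G$. Since $m$ is supplied by Euler's theorem, we call it an \emph{$E$-unit}. The typical choice is $p=\widetilde g\,x(1-g)$ and $q=(1-g)y\,\widetilde g$ with $g\in G$ and $x,y\in\Z G$. Definition \ref{def:E} specifies the pairs $(p,q)$ that we use, and $\E(G)$ denotes the group generated by the resulting units. It contains the bicyclic units.

Next, let $u$ be a Bass unit, let $a\in\Z G$ be any non-zero divisor, and put $d(a)=[\Z G:a\Z G]$. If $u^m\equiv1\bmod d(a)$, then
\begin{equation}\label{eq:C}
a^{-1}u^ma
\end{equation}
is a unit of $\Z G$. These elements generate a group $\mathcal C(G)$, which contains the Bass units.

\begin{maintheorem}\label{thA}
For every finite group $G$, the group $\langle\E(G),\mathcal C(G)\rangle$ has finite index in $\U(\Z G)$.
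\end{maintheorem}

In particular, finitely many of these units suffice. For a large class of groups we can say which ones. Let $\E_R(G)$ be generated by the units \eqref{eq:E} of Definition \ref{def:E} for which $k$, $m$ and the absolute values of the coefficients of $p$ and $q$ are at most $R$. The rank of a component, defined in Section \ref{sec:prelim}, is the real rank of its group of reduced norm one elements.

\begin{maintheorem}\label{thB}
There is an absolute constant $C$ with the following property. Suppose that every fixed point free component of $\Q G$ has rank at most one. Then the Bass units and $\E_R(G)$ generate a subgroup of finite index in $\U(\Z G)$ for $R=\exp((2n)^C)$. If no component is a $2\times2$ matrix ring over a definite quaternion algebra over $\Q$, one can take $R=(2n)^C$.
\end{maintheorem}

The hypothesis holds for all groups without non-abelian fixed point free images. It also holds for all $2$-groups, since a fixed point free $2$-group is cyclic or generalized quaternion. For the groups treated in \cite[\S10.3]{JJS} the bound is polynomial.

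\medskip
\noindent\emph{Conjugating by a fixed finite set.}
The proof of Theorem \ref{thA} uses \eqref{eq:C} for parameters $a$ which happen to be units. Our last result shows that these do not have to be found beforehand. Let $\|\cdot\|$ be the $\ell^1$-norm on $\R G$, put $\Delta=(5n^2)^n$, and consider the finite set
\[
S=\{s\in\Q G:\ \|s-1\|<\tfrac12,\ \text{and } ds\in\Z G\text{ for some integer }1\le d\le\Delta\}.
\]
It contains no element of $\Z G$ other than $1$. For each Bass unit $u$ in the finite list of Section \ref{sec:prelim}, take the least $m\ge1$ with $u^m\equiv1\bmod\Delta!$. Let $X_0$ be the set of these powers $u^m$, and put
\[
X_{j+1}=X_j\cup\bigl(\Z G\cap\{s^{-1}xs: x\in X_j,\ s\in S\}\bigr).
\]

\begin{maintheorem}\label{thC}
Let $G$ be any finite group.
\begin{enumerate}
\item The $X_j$ are finite sets of units. For all large $j$, the Bass units, $X_j$ and $\E_R(G)$, with $R=\exp((2n)^C)$, generate a subgroup of finite index in $\U(\Z G)$.
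\item Form the finite graph whose vertices are the right ideals of $\Z G$ of index at most $\Delta$, with an edge labelled $s\in S$ from $I$ to $J$ whenever $I=sJ$. Multiplying labels along a set of fundamental cycles based at $4n\Z G$ yields units which generate a subgroup of finite index in $\U(\Z G)$.
\end{enumerate}
\end{maintheorem}

So every $G$ has generators given by closed formulas, and every $G$ has an explicit finite generating set. We obtain both features simultaneously only under the hypothesis of Theorem \ref{thB}; see Question \ref{q}.

The main new step is Lemma \ref{lem:key}, which shows that $E$-units account for all commutators of an elementary matrix with a congruence subgroup, also over quaternions. It uses operations on first columns in the manner of Mennicke and of Bass, Milnor and Serre \cite{BMS}. The factorisation behind \eqref{eq:E} is of the kind familiar from Dennis--Stein symbols. In higher rank, the essential input is Margulis' normal subgroup theorem. Theorem \ref{thC} combines Ash's well-rounded retract \cite{Ash} with the idea of Lenstra \cite{Len} and of Chinburg and Stover \cite{CS} that groups of $S$-units have small generators.

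\medskip
\noindent\emph{Notational conventions.}
\begin{enumerate}
\item For $g\in G$ we write $\widetilde g$ for the sum of the elements of $\langle g\rangle$, and $\widehat g=\widetilde g/o(g)$.
\item $E_{ij}$ is a matrix unit and $e_{ij}(t)=1+tE_{ij}$.
\item In estimates, $C$ is an absolute constant which may increase from one occurrence to the next.
\end{enumerate}

\section{Preliminaries and the two constructions}\label{sec:prelim}

\subsection{Components and their rank}
Let $e$ be a primitive central idempotent of $\Q G$. Put $A_e=\Q Ge$, and let $\Gamma_e$ be the group of units of $\Z G$ of reduced norm one which lie in $1-e+A_e$. It is a normal subgroup of $\U(\Z G)$, and we view it as an arithmetic subgroup of $\SL_1(A_e)$.

Galois conjugate characters have the same degree and Frobenius--Schur indicator. Hence $A_e\otimes\R\cong\Ma_r(\K)^s$ with $\K\in\{\R,\mathbb C,\mathbb H\}$. The \emph{rank} of $e$ is $s(r-1)$. If it is zero, then $\Gamma_e$ is finite. The involution $g\mapsto g^{-1}$ is positive, so it can be identified with the conjugate transpose. Therefore
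\begin{equation}\label{eq:rank}
e\text{ has rank zero}\iff (g+g^{-1})e\text{ is central for all }g\in G.
\end{equation}
Components of type II have rank one. Conversely, a component of rank one which contains a non-central idempotent is of type II.

We call $e$ \emph{fixed point free} if $\widehat g e\in\{0,e\}$ for all $g\in G$. Equivalently, $x-1$ is invertible in $A_e$ for each $x\ne1$ in $Ge$. In that case $\Q[x]$ is the field of $o(x)$-th roots of unity.

The Bass units are the elements
\[
(1+g+\dots+g^{k-1})^m+\frac{1-k^m}{o(g)}\,\widetilde g,\qquad k^m\equiv1\bmod o(g).
\]
Up to powers they all occur in the finite list with $k\le n$ and $m=\varphi(n)$, and we only use this list. The bicyclic units are the elements $1+(1-g)h\widetilde g$ and $1+\widetilde gh(1-g)$ with $g,h\in G$. We rely on four known results.

\begin{enumerate}
\item[(F1)] A subgroup of $\U(\Z G)$ has finite index if it contains the Bass units and a subgroup of finite index of every $\Gamma_e$ (\cite{Bass}; see \cite[\S2]{EKVG}).
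\item[(F2)] If $e$ has rank at least two and is not fixed point free, then the group generated by the bicyclic units contains a subgroup of finite index of $\Gamma_e$. This is the theorem of Jespers and Leal \cite{JL} combined with results of Bass, Vaserstein, Liehl and Venkataramana; see \cite[\S11.2]{JR} or \cite[\S6.1]{JJS}.
\item[(F3)] If $A_e=\Ma_2(D)$ is of type II, then $D$ has a norm Euclidean maximal order \cite[Corollary 3.6]{EKVG}.
\item[(F4)] If $e$ has rank at least two, then every normal subgroup of $\Gamma_e$ is either central in $\SL_1(A_e)$ or of finite index in $\Gamma_e$ \cite[Chapter VIII]{Mar}.
\end{enumerate}

\subsection{The constructions}
For $g_1,g_2,g_3\in G$, the symmetric element
\[
\sigma=\sum_{i=1}^3(g_i+g_i^{-1})
\]
acts semisimply on $\Q G$, with eigenvalues in $[-6,6]$. For $\lambda\in\Z$, the projection onto its $\lambda$-eigenspace is an idempotent of $\Q[\sigma]$. Let $\F(G)$ be the finite set of all these idempotents $f$ and their complements $1-f$. Taking $g_1=g_2=g_3=g$ and $\lambda=6$ shows that $\widehat g\in\F(G)$. For an idempotent $f$ put $P(f)=\Z G\cap f\,\Q G\,(1-f)$.

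\begin{definition}\label{def:E}
An \emph{$E$-unit} is an element \eqref{eq:E} in which $p\in P(f)$ and $q\in P(1-f)$ for some $f\in\F(G)$, and $k,m\ge1$ satisfy $(1+pq)^m\equiv1\bmod k\Z G$.
\end{definition}

A suitable $m$ exists whenever $1+pq$ is invertible modulo $k$. Since $p^2=q^2=0$, expansion gives
\[
v(p,q,k,m)=\Bigl(1+\frac pk\Bigr)(1+kq)\Bigl(1-\frac{(1+pq)^{m-1}p}{k}\Bigr).
\]
The three factors are unipotent and their product lies in $\Z G$. So the product is a unit of reduced norm one. As $v(0,q,1,1)=1+q$, the bicyclic units belong to $\E_1(G)$.

For $a\in\R G$ let $d(a)$ be the absolute value of the determinant of multiplication by $a$. If $a\in\Z G$ is a non-zero divisor, then $d(a)=[\Z G:a\Z G]$ and $d(a)a^{-1}\in\Z G$. Consequently,
\begin{equation}\label{eq:conj}
w\in\U(\Z G),\ \ w\equiv1\bmod d(a)\quad\Longrightarrow\quad a^{-1}wa,\ awa^{-1}\in\U(\Z G).
\end{equation}
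In particular the elements \eqref{eq:C} are units.

\section{Idempotents in components of rank one}

The fixed point free groups with a component of type II are already classified in \cite{EKVG}. We need explicit idempotents for them, and we must also rule out division algebras of rank one. The following argument does both.

\begin{proposition}\label{prop:idem}
If $e$ has rank one, then $fe$ is non-central for some $f\in\F(G)$. In particular $A_e$ is of type II.
\end{proposition}

\begin{proof}
If $e$ is not fixed point free, some $\widehat g$ will do. So assume that it is, and put $F=Ge$. An element of $\Ma_2(\K)$ satisfies a real polynomial of degree at most $4$. Hence the element orders of $F$ lie in $\{1,2,3,4,5,6,8,10,12\}$. The only possible involution is $-1$, and the Sylow subgroups are cyclic or generalized quaternion \cite[Theorem 18.1]{Pas}. Thus $|F|$ divides $240$.

\smallskip
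\noindent\emph{Claim: $F$ contains $C_3\times Q_8$, or $C_3\rtimes C_8$ with action by inversion, or $C_5\rtimes C_8$ with action of order $4$.}

First, $F$ is not cyclic, dicyclic or binary polyhedral. Indeed, the irreducible fixed point free representations of these groups have degree one or take values in $\SL_2(\mathbb C)$, which would contradict \eqref{eq:rank}.

Suppose a subgroup $H\le F$ has a normal subgroup of order $5$. Its centralizer has no element of order $3$ or $4$. So $H=C_5\rtimes P$, where $P$ is a $2$-group which is cyclic modulo $P\cap\{\pm1\}$. Then $P$ is abelian, hence cyclic. It follows that $H$ is cyclic, dicyclic of order $20$, or $C_5\rtimes C_8$.

Suppose $F$ has a normal subgroup of order $3$. Its centralizer has index at most two and no element of order $5$ or $8$. So the centralizer is $C_3\times Q_8$, or it is cyclic of order dividing $12$. In the latter case $F$ is cyclic, dicyclic, or $C_3\rtimes C_8$.

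We may now assume that $F$ has no normal subgroup of order $3$ or $5$. If $F$ is solvable, its Fitting subgroup is a $2$-group containing its own centralizer. As $F$ is not a $2$-group, this subgroup has a non-trivial automorphism of odd order, so it is $Q_8$. Then $F/\{\pm1\}$ is $A_4$ or $S_4$, and $F$ is binary polyhedral, which was excluded. If $F$ is not solvable, Zassenhaus' theorem \cite[Theorem 18.6]{Pas} shows that it contains $\SL(2,5)$ with index at most two. Index one was excluded. By the Frattini argument, the normalizer of a Sylow $5$-subgroup then has order $40$, so it is $C_5\rtimes C_8$. This proves the claim.

\smallskip
In each case we now choose $g_1,g_2,g_3\in F$ and compute $\sigma$ in $A_e$. Below, $\omega$ has order $3$, so that $1+\omega+\omega^2=0$.

(i) For $\langle\omega\rangle\times\langle i,j\rangle\cong C_3\times Q_8$ take $\omega i$, $\omega j$, $\omega ij$. Then $\sigma=(\omega-\omega^{-1})(i+j+ij)$ and $\sigma^2=9$. Moreover $\sigma$ anticommutes with the invertible element $i-j$.

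(ii) For $\langle\omega\rangle\rtimes\langle b\rangle\cong C_3\rtimes C_8$ we have $b^4=-1$. Take $b$, $-\omega b$, $\omega b^2$. Then $\sigma=s_1+s_2$ with $s_1=(1-\omega)b(1-b^2)$ and $s_2=(\omega-\omega^{-1})b^2$. One has $s_1^2=6$, $s_2^2=3$ and $s_1s_2=-s_2s_1$. Hence $\sigma^2=9$.

(iii) For $\langle a\rangle\rtimes\langle b\rangle\cong C_5\rtimes C_8$ we may assume $bab^{-1}=a^2$, and $b^4=-1$. Take $a$, $b$, $-ab$. Then $2\sigma+1=s_1+2s_2$ with $s_1=1+2(a+a^{-1})$ and $s_2=(1-a)b+b^{-1}(1-a^{-1})$. Here $s_1^2=5$ and $s_1s_2=-s_2s_1$. Also
\[
s_2^2=(1-a)(1-a^2)(b^2+b^{-2})+(2-a-a^{-1})+(2-a^2-a^{-2})=5.
\]
Hence $(2\sigma+1)^2=25$.

In all three cases $\sigma$ is non-central and satisfies a quadratic equation with distinct integer roots. Lifting $g_1,g_2,g_3$ to $G$ gives the required $f$.
\end{proof}

\section{$E$-units and the exceptional $2\times2$ components}

In this section $e$ has rank one. We prove the following.

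\begin{proposition}\label{prop:rank1}
The group $\E_R(G)$ contains a subgroup of finite index of $\Gamma_e$ for $R=\exp((2n)^C)$. If $A_e$ is a matrix ring over a field, this holds for $R=(2n)^C$.
\end{proposition}

\subsection{Matrices with a special first column}
Choose $f$ as in Proposition \ref{prop:idem}, and identify $A_e$ with $\Ma_2(D)$ so that $fe=E_{11}$. Let $\O$ be a norm Euclidean maximal order of $D$, as in (F3). Write $x\mapsto\bar x$ for the standard involution of $D$, and $|x|=(x\bar x)^{1/2}$.

Since $Ge$ embeds in $\GL_{16}(\Q)$, its order is bounded. Also $fe$ is determined by three elements of $Ge$ and an integer in $[-6,6]$, up to taking the complement. So the triple $(A_e,Ge,fe)$ has only finitely many isomorphism types, and we fix one identification for each type. As $ne\in\Z G$, there is then an integer $M$ with
\[
2\le M\le Cn\qquad\text{and}\qquad M\cdot\Ma_2(\O)\subseteq\Z G.
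\]
The coefficient of $g$ in $x\in A_e$ is $n^{-1}$ times the trace of multiplication by $xg^{-1}$ on $A_e$. Hence it is at most $C$ times the largest entry of $x$ in absolute value.

Put $N=M^2$, and let $\Gamma(N)$ be the kernel of $\GL_2(\O)\to\GL_2(\O/N\O)$. We view it inside $\U(\Z G)$ via $\gamma\mapsto1-e+\gamma$. Units of $\O$ have absolute value one, so $1$ is the only one congruent to $1$ modulo $N$. It follows that $\Gamma(N)$ is a subgroup of finite index of $\Gamma_e$. It also follows that two elements of $\Gamma(N)$ with the same first column differ by a right factor in $e_{12}(N\O)$.

Call $\gamma\in\Gamma(N)$ \emph{special} if its first column is
\[
\begin{pmatrix}1+xz\\ kz\end{pmatrix}\qquad\text{with }x,z\in M\O,\ k\in M\Z.
\]
Let $L_R^+$ be generated by the special matrices with $|x|,|z|,|k|\le R$. Let $L_R^-$ be its conjugate by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and put $\Lambda_R=\langle L_R^+,L_R^-\rangle$. The elements of $e_{12}(N\O)$ are special with $x=z=k=0$, and $e_{21}(Nt)$ is special with $(x,z,k)=(0,Mt,M)$. So $L_R^+$ contains $e_{12}(N\O)$ and $e_{21}(N\O)$ once $R\ge N^C$.

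\begin{lemma}\label{lem:special}
If $R\ge N$, then $\Lambda_R\le\E_{R^C}(G)$.
\end{lemma}

\begin{proof}
Interchanging $f$ and $1-f$ interchanges $L_R^+$ and $L_R^-$, so we only treat $L_R^+$. The group $e_{12}(N\O)$ is generated by $E$-units $1+q$ with coefficients at most $CN$.

Let $\gamma$ be special with parameters $x,z,k$ bounded by $R$, and put $a=1+xz$. If $k=0$, then $a$ is a unit, so $a=1$ and $\gamma\in e_{12}(N\O)$. Otherwise we may assume $k>0$, after changing the signs of $x,z,k$.

The first column of $\gamma$ is unimodular, so $a$ is invertible modulo $k$. Also $a\equiv1\bmod N$. Therefore $a^m\equiv1\bmod kN\O$ for some $m\le(kN)^4$. Put $p=xE_{12}\in P(f)$ and $q=zE_{21}\in P(1-f)$. Then $(1+pq)^m-1=(a^m-1)E_{11}\in k\Z G$, and
\[
v(p,q,k,m)=1-e+\begin{pmatrix}a&k^{-1}(1-a^m)x\\ kz&1-za^{m-1}x\end{pmatrix}.
\]
This element of $\Gamma(N)$ has the same first column as $\gamma$. Hence $\gamma\in v(p,q,k,m)\,e_{12}(N\O)$.
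\end{proof}

\subsection{Commutators with elementary matrices}

\begin{lemma}\label{lem:key}
Let $\gamma\in\Gamma(N)$ and $t\in\O$. Suppose $B\ge N$ bounds $|t|$ and the absolute values of the entries of $\gamma^{\pm1}$. Then
\[
\gamma\, e_{12}(t)\,\gamma^{-1}\in L^+_{B^C}\,e_{12}(t)\qquad\text{and}\qquad \gamma\, e_{21}(t)\,\gamma^{-1}\in L^-_{B^C}\,e_{21}(t).
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first assertion. Let $L$ be the group generated by all special matrices. Conjugating a special matrix by $e_{12}(s)$, with $s\in\O$, replaces $(x,z,k)$ by $(x+ks,z,k)$. So $e_{12}(\O)$ normalizes $L$. For $\delta\in\Gamma(N)$ it follows that
\[
T(\delta)=\{s\in\O:\ \delta\, e_{12}(s)\,\delta^{-1}\in L\,e_{12}(s)\}
\]
is an additive subgroup of $\O$, and that $T(\lambda\delta)=T(\delta)$ for all $\lambda\in L$. Write
\[
\delta=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad \delta^{-1}=\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}.
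\]

\emph{Step 1: $\bar c/N\in T(\delta)$.} For any $s\in\O$, the matrix $\delta e_{12}(s)\delta^{-1}e_{12}(-s)$ lies in $\Gamma(N)$, and its first column has entries $1+asc'$ and $csc'$. For $s=\bar c/N$ we have $cs\in N\Z$. The matrix is then special, with
\[
x=Mas,\qquad z=c'/M,\qquad k=Mcs.
\]

\emph{Step 2: $\bar a\O\subseteq T(\delta)$.} Let $s\in\O$. The lower left entry of $e_{21}(N\bar s)\delta$ is $c+N\bar sa$. Step 1 applied to this matrix gives $\bar c/N+\bar as\in T(\delta)$. Subtracting $\bar c/N$ gives $\bar as\in T(\delta)$.

\emph{Step 3: $T(\delta)=\O$.} Step 2 applied to $e_{12}(N)\delta$ gives $(\bar a+N\bar c)\O\subseteq T(\delta)$. Since $a'a+b'c=1$ and $b'\in N\O$, every $t\in\O$ can be written as
\[
t=\bar a s_1+(\bar a+N\bar c)s_2,\qquad s_2=\overline{b'}\,t/N,\quad s_1=\overline{a'}\,t-s_2,
\]
with $s_1,s_2\in\O$. Hence $t\in T(\delta)$.

Now take $\delta=\gamma$. The argument applies Step 1 four times, each time to $\gamma$ multiplied by at most two elementary matrices of level $N$. It combines the results by a bounded number of products and conjugations by elements $e_{12}(s)$. All entries and parameters which occur are bounded by a fixed power of $B$. So $L$ can be replaced by $L^+_{B^C}$.
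\end{proof}

\subsection{Proof of Proposition \ref{prop:rank1}}
By Lemma \ref{lem:special}, it suffices to prove the statement with $\Lambda_R$ in place of $\E_R(G)$.

\smallskip
\noindent\emph{The general case.}
Let $Y$ consist of the matrices $e_{12}(\pm b)$ and $e_{21}(\pm b)$, where $b$ runs through a fixed $\Z$-basis of $\O$. Thus $|Y|\le16$. By the Euclidean algorithm, $H=\langle Y\rangle$ has finite index in $\GL_2(\O)$. The normal subgroup $\Gamma=H\cap\Gamma(N)$ of $H$ has index $I\le N^{16}$.

Lemma \ref{lem:key} shows that $y\gamma y^{-1}\in\Lambda_R\gamma$ for $y\in Y$ and $\gamma\in\Gamma$, as soon as $R$ exceeds a fixed power of $N$ and of the entries of $\gamma^{\pm1}$. These entries grow at most exponentially with the word length. By induction on the length of $w$, we can therefore choose $R=\exp((2n)^C)$ such that
\begin{equation}\label{eq:central}
w\gamma w^{-1}\in\Lambda_R\,\gamma\quad\text{for all }w\in H,\ \gamma\in\Gamma\text{ of $Y$-length at most }100N^{33}.
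\end{equation}

We conclude with the rewriting used in Dietzmann's lemma on finite normal sets of torsion elements. Choose coset representatives $\mathcal T$ for $\Gamma$ in $H$, of $Y$-length less than $I$, with $1\in\mathcal T$. Put
\[
X=\{tyt^{-1}:t\in\mathcal T,\ y\in Y\},\qquad \ell=16IN.
\]
A word of length at most $\ell$ in $X$ has $Y$-length at most $2I\ell\le32N^{33}$.

Let $x\in X$ and $x'=tyt^{-1}\in X$. Write $xt=\gamma t'$ with $\gamma\in\Gamma$ and $t'\in\mathcal T$, and put $x''=t'y(t')^{-1}$. Then
\[
xx'=\rho\,x''x,\qquad \rho=\gamma x''\gamma^{-1}(x'')^{-1}.
\]
Let $w$ be a word of length at most $\ell$ in $X$. Applying \eqref{eq:central} to $w\gamma w^{-1}\in\Gamma$ and $wx''w^{-1}\in H$ gives $w\rho w^{-1}\in\Lambda_R$. Since $y^N\in\Lambda_R$ for all $y\in Y$, \eqref{eq:central} also gives $wx^Nw^{-1}\in\Lambda_R$.

As $|X|\le16I$, a word of length $\ell$ in $X$ contains some letter $x$ at least $N$ times. Move $N$ of its occurrences to the right end, starting with the last one, by replacing $xx'$ with $x''x$. Then delete $x^N$. None of these steps changes the coset of the word in $\Lambda_R\backslash\GL_2(\O)$. So every word of length $\ell$ lies in $\Lambda_Rw'$ for a shorter word $w'$.

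Since $X$ generates $H$ as a monoid, induction shows that $H$ is covered by the finitely many cosets $\Lambda_Rw'$ with $w'$ of length less than $\ell$. Thus $\Lambda_R\cap H$ has finite index in $H$, and $\Lambda_R$ has finite index in $\Gamma_e$.

\smallskip
\noindent\emph{The case where $D$ is a field.}
We show that $\Lambda_R=\Gamma(N)$ for $R=N^C$. Here $H=\SL_2(\O)$. The finite ring $\O/N\O$ has stable rank one, so every element of $\SL_2(\O/N\O)$ is a product of four elementary matrices. By Schreier's lemma, $\Gamma(N)$ is generated by matrices with entries at most $N^C$ in absolute value.

Let $\gamma$ be such a generator, with first column $(a,c)^T$. If $c\in N\Z$, then $\gamma$ is special, with $x=(a-1)/M$, $z=M$ and $k=c/M$. This settles $D=\Q$, and also the case $c=0$.

Now let $\O=\Z+\Z\theta$ be quadratic and $c\neq0$, and put $r=Nc\bar c$. Since $a\equiv1\bmod N$ and the column is unimodular, no rational prime dividing $r$ divides $a$ in $\O$. Left multiplication by $e_{12}(N\O)$ allows us to add any element of $r\O$ to $a=a_1+a_2\theta$. If $a_2=0$, we first add $r\theta$. Next we add $jr$, where $j$ is the product of the primes which divide $a_2$ but not $a_1$. After this $\gcd(a_1,a_2)=1$.

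The element $1$ now has additive order $a\bar a$ in $\O/a\O$, so it generates this group. Hence $c/N\equiv k_0\bmod a\O$ for an integer $0\le k_0<a\bar a$. Left multiplication by an element of $e_{21}(N\O)$ changes $c$ into $Nk_0$. The result is special, with parameters at most $N^C$. \qed

\section{Components of higher rank and the proof of the main theorems}

\subsection{Conjugates of Bass units}

\begin{lemma}\label{lem:bass}
If $e$ is fixed point free of positive rank, then there is a Bass unit $u$ such that $u^me$ is non-central for all $m\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:rank} there is $g\in G$ with $(g+g^{-1})e$ non-central. The algebra $L=\Q[ge]$ is a cyclotomic field different from $\Q$. Let $L_0$ be its intersection with the center of $A_e$. The Bass units of $\Z\langle g\rangle$ project onto generators of a subgroup of finite index in the unit group of the ring of integers of $L$ \cite{Bass}. If each of them had a power projecting into $L_0$, then $L_0$ and $L$ would have the same unit rank. By Dirichlet's theorem, $L_0$ would then contain the maximal real subfield of $L$, and hence $(g+g^{-1})e$. This is a contradiction.
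\end{proof}

\begin{lemma}\label{lem:nst}
Suppose $e$ has rank at least two, and let $w\in\U(\Z G)$ with $we$ non-central. Then finitely many conjugates $\gamma^{-1}w\gamma$ with $\gamma\in\Gamma_e$ generate a group containing a subgroup of finite index of $\Gamma_e$.
\end{lemma}

\begin{proof}
Let $W$ be generated by all these conjugates. Then $W\cap\Gamma_e$ is normal in $\Gamma_e$ and contains every commutator $w^{-1}\gamma^{-1}w\gamma$. Suppose it is central in $\SL_1(A_e)$, and hence finite. Then a subgroup of finite index of $\Gamma_e$ centralizes $we$. By Borel's density theorem this subgroup is Zariski dense in $\SL_1(A_e)$, so $we$ is central, a contradiction. By (F4), $W\cap\Gamma_e$ has finite index in $\Gamma_e$. It is therefore finitely generated, so finitely many conjugates suffice.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}]
By (F1), we have to produce a subgroup of finite index of each $\Gamma_e$.
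\begin{itemize}
\item In rank zero, $\Gamma_e$ is finite.
\item In rank one, use Proposition \ref{prop:rank1}.
\item If the rank is at least two and $e$ is not fixed point free, use (F2) and the fact that $\E_1(G)$ contains the bicyclic units.
\end{itemize}
Under the hypothesis of Theorem \ref{thB} there are no other components, so that theorem is proved.

It remains to treat a fixed point free $e$ of rank at least two. Take $u$ as in Lemma \ref{lem:bass}. For $\gamma\in\Gamma_e$ we have $d(\gamma)=1$, so $\gamma^{-1}u\gamma\in\mathcal C(G)$. Lemma \ref{lem:nst} completes the proof of Theorem \ref{thA}.
\end{proof}

\subsection{Factoring units into elements close to $1$}
Let $\U^0$ be the intersection of $\U(\Z G)$ with the identity component of $\U(\R G)$. It has finite index in $\U(\Z G)$. It contains every $\Gamma_e$, because the groups $\SL_r(\K)$ are connected.

\begin{proposition}\label{prop:walk}
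For every $\gamma\in\U^0$ there are non-zero divisors $a_0,\dots,a_r\in\Z G$ with
\[
a_0=4n,\qquad a_r=4n\gamma^{-1},\qquad d(a_i)\le\Delta,\qquad s_i:=a_ia_{i+1}^{-1}\in S.
\]
In particular $s_0\cdots s_{i-1}=4n\,a_i^{-1}$, and $s_0\cdots s_{r-1}=\gamma$.
\end{proposition}

\begin{proof}
Give $\R G$ the Euclidean structure for which $G$ is an orthonormal basis. Call $x\in\U(\R G)$ \emph{well rounded} if the shortest non-zero vectors of the lattice $\Z Gx$ have length one and span $\R G$. Every unit of $\Z G$ is well rounded.

Ash's construction \cite{Ash,AM} gives a continuous retraction of the space of marked lattices onto the well rounded ones. One rescales so that the minimum is one. Then one repeatedly shrinks the orthogonal complement of the span of the shortest vectors, until a new shortest vector appears. Left multiplication by $G$ acts on $\Z Gx$ by isometries, so these spans and their complements are left ideals. Each shrinking map is thus a left module automorphism of $\R G$, that is, a right multiplication. Hence the retraction preserves $\U(\R G)$.

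Applying it to a path from $1$ to $\gamma$ gives a path of well rounded elements. On this path choose points $1=x_0,\dots,x_r=\gamma$ with $r\ge1$ and $\|x_i^{-1}x_{i+1}-1\|\le\frac18$.

The lattice $\Z Gx_i$ contains $n$ independent vectors of length one. So its covering radius is at most $\sqrt n/2$ in the Euclidean norm, and at most $n/2$ in the $\ell^1$-norm. Choose $a_i\in\Z G$ such that $z_i=a_ix_i/(4n)$ satisfies $\|z_i-1\|\le\frac18$. We may take $a_0=4n$ and $a_r=4n\gamma^{-1}$. The norm $\|\cdot\|$ is submultiplicative, so $z_i$ is invertible and $d(z_i)\le(9/8)^n$.

The open balls of radius $\frac12$ around the points of $\Z Gx_i$ are disjoint, and each contains an open cube of side $n^{-1/2}$. Hence $d(x_i)\ge n^{-n/2}$, and
\[
d(a_i)=\frac{(4n)^nd(z_i)}{d(x_i)}\le\Bigl(\tfrac92n^{3/2}\Bigr)^n\le\Delta.
\]
Finally $s_i=z_i(x_i^{-1}x_{i+1})z_{i+1}^{-1}$, so
\[
\|s_i-1\|\le\bigl(\tfrac98\bigr)^2\cdot\tfrac87-1<\tfrac12.
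\]
Since $d(a_{i+1})s_i\in\Z G$, we have $s_i\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
(1) The sets $X_j$ are finite by construction. Their elements lie in $\Z G$ and satisfy $d(x)=1$, so they are units.

Let $w\in X_0$ and $\gamma\in\U^0$, and apply Proposition \ref{prop:walk}. For each $i$,
\[
(s_0\cdots s_{i-1})^{-1}\,w\,(s_0\cdots s_{i-1})=a_iwa_i^{-1}.
\]
This lies in $\Z G$ by \eqref{eq:conj}, because $d(a_i)$ divides $\Delta!$. By induction it lies in $X_i$. In particular $\gamma^{-1}w\gamma\in X_r$.

By Lemmas \ref{lem:bass} and \ref{lem:nst}, for large $j$ the group $\langle X_j\rangle$ thus contains a subgroup of finite index of $\Gamma_e$ for every fixed point free $e$ of rank at least two. The other components are treated as in the proof of Theorem \ref{thB}, and (F1) applies.

(2) An edge traversed backwards contributes the inverse of its label. The product $w$ of the labels along a closed walk at $4n\Z G$ satisfies $w\Z G=\Z G$, so it is a unit. It belongs to $\U^0$, because $S$ lies in the identity component of $\U(\R G)$. Conversely, given $\gamma\in\U^0$, the ideals $a_i\Z G$ from Proposition \ref{prop:walk} form a closed walk with product $\gamma$. So the fundamental group of the graph at $4n\Z G$ maps onto $\U^0$, and the fundamental cycles yield generators.
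\end{proof}

For a given $G$, an admissible $j$ in Theorem \ref{thC}(1) can in principle be found by coset enumeration, since a presentation of $\U(\Z G)$ is computable \cite{GS}. However, (F4) gives no formula for it, and we leave the following open.

\begin{question}\label{q}
Suppose $\Q G$ has a fixed point free component of rank at least two. What is an explicit bound, in terms of $|G|$, for the coefficients of the elements $a$ needed in \eqref{eq:C}, or for the index $j$ in Theorem \ref{thC}(1)?
\end{question}

\begin{thebibliography}{99}
\bibitem{Ash} A. Ash, Deformation retracts with lowest possible dimension of arithmetic quotients of self-adjoint homogeneous cones, \emph{Math. Ann.} 268 (1984), 69--80.
\bibitem{AM} A. Ash and M. McConnell, Cohomology at infinity and the well-rounded retract for general linear groups, \emph{Duke Math. J.} 90 (1997); arXiv:math/9611220.
\bibitem{Bass} H. Bass, The Dirichlet unit theorem, induced characters, and Whitehead groups of finite groups, \emph{Topology} 4 (1966), 391--410.
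\bibitem{BMS} H. Bass, J. Milnor and J.-P. Serre, Solution of the congruence subgroup problem for $\SL_n$ ($n\ge3$) and $\mathrm{Sp}_{2n}$ ($n\ge2$), \emph{Publ. Math. IH\'ES} 33 (1967), 59--137.
\bibitem{BCNS} O. Braun, R. Coulangeon, G. Nebe and S. Sch\"onnenbeck, Computing in arithmetic groups with Vorono\"{\i}'s algorithm, \emph{J. Algebra} 435 (2015).
\bibitem{CS} T. Chinburg and M. Stover, Small generators for $S$-unit groups of division algebras, arXiv:1204.5968.
\bibitem{EKVG} F. Eisele, A. Kiefer and I. Van Gelder, Describing units of integral group rings up to commensurability, \emph{J. Pure Appl. Algebra} 219 (2015); arXiv:1401.7854.
\bibitem{GS} F. Grunewald and D. Segal, Some general algorithms I: arithmetic groups, \emph{Ann. of Math.} 112 (1980), 531--583.
\bibitem{JJS} G. Janssens, E. Jespers and O. Schnabel, Units of twisted group rings and their correlations to classical group rings, arXiv:2203.17220.
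\bibitem{JJKSS} E. Jespers, S. O. Juriaans, A. Kiefer, A. de Andrade e Silva and A. C. Souza Filho, From the Poincar\'e theorem to generators of the unit group of integral group rings of finite groups, arXiv:1310.7214.
\bibitem{JL} E. Jespers and G. Leal, Generators of large subgroups of the unit group of integral group rings, \emph{Manuscripta Math.} 78 (1993), 303--315.
\bibitem{JR} E. Jespers and \'A. del R\'{\i}o, \emph{Group Ring Groups, Vol. 1}, De Gruyter, 2016.
\bibitem{Kie} A. Kiefer, On units in orders in 2-by-2 matrices over quaternion algebras with rational center, arXiv:1609.08308.
\bibitem{Len} H. W. Lenstra, Jr., Algorithms in algebraic number theory, \emph{Bull. Amer. Math. Soc.} 26 (1992), 211--244.
\bibitem{Mar} G. A. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.
\bibitem{Pas} D. S. Passman, \emph{Permutation Groups}, Benjamin, 1968.
\bibitem{RS} J. Ritter and S. K. Sehgal, Construction of units in integral group rings of finite nilpotent groups, \emph{Trans. Amer. Math. Soc.} 324 (1991), 603--621.
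\bibitem{Seh} S. K. Sehgal, \emph{Units in Integral Group Rings}, Longman, 1993.
\end{thebibliography}

\end{document}
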